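\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cC}{\mathcal C}

\begin{document}

\title{The number of cycle lengths in graphs of given circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verstra\"ete proposed bounding the number of cycle lengths of a graph from below in terms of its circumference. For Hamiltonian graphs of minimum degree at least three, a linear bound was proved very recently. We drop the assumption of Hamiltonicity and determine, for graphs of bounded degree, the connectivity needed for a linear bound. A $3$-connected graph with circumference $c$ and maximum degree $\Delta$ has at least $c/\Delta^{O(1)}$ cycle lengths, whereas a $2$-connected cubic graph may have only $O(\sqrt c)$. In particular, every $3$-connected cubic graph on $n$ vertices has $\Omega(n^{0.8})$ cycle lengths. The lower bound holds for arbitrary positive edge weights, and in that setting a polynomial loss in $\Delta$ is unavoidable.
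\end{abstract}

\section{Introduction}

In 1999, Jacobson and Lehel conjectured that for $k\geq 3$, a $k$-regular Hamiltonian graph on $n$ vertices has cycles of $\Omega(n)$ different lengths. Write $\cC(G)$ for the set of cycle lengths of a graph $G$, and $c(G)$ for its circumference, the length of a longest cycle. Verstra\"ete~\cite[Conjecture XII]{Vsurvey} later proposed a lower bound on $|\cC(G)|$ in terms of $c(G)$. Its Hamiltonian case asserts that minimum degree three already forces $\Omega(n)$ lengths (see the account in~\cite{Ham}). For a long time the best bound in this case was of order $\sqrt n$; see Milans, Pfender, Rautenbach, Regen and West~\cite{MPRRW}. Buci\'c, Gishboliner and Sudakov~\cite{BGS} improved it to $n^{1-o(1)}$, and the linear bound has just been obtained in~\cite{Ham} and by Li, Yu and Zhou~\cite{LiYuZhou}.

In a Hamiltonian graph, every edge outside a longest cycle is a chord. In general, an edge leaving a longest cycle may be the start of a long detour, and the lengths of different detours can cancel one another. The results above therefore leave open when $|\cC(G)|=\Omega(c(G))$.

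\subsection{Main Theorem}

We answer this question for graphs of bounded degree: $3$-connectivity is sufficient, and $2$-connectivity is not.

\begin{theorem}\label{main}
There is an absolute constant $\alpha$ such that every $3$-connected graph $G$ of maximum degree at most $\Delta$ satisfies
\[ \Delta^{-\alpha}c(G)\leq |\cC(G)|\leq c(G).\]
Moreover, if the edges of $G$ are given arbitrary positive weights, then the cycles through any one edge have at least $\Delta^{-\alpha}c(G)$ different weights.
\end{theorem}

\begin{theorem}\label{two}
There are $2$-connected cubic graphs $G$ with arbitrarily large circumference and $|\cC(G)|\leq 3\sqrt{c(G)}$.
\end{theorem}

The graphs in Theorem~\ref{two} are easy to describe. Let $F_0$ be $K_4$ minus an edge, and call its two vertices of degree two the left and right terminals. Form $F_j$ from two copies of $F_{j-1}$ by adding a new left terminal adjacent to both old left terminals, and likewise on the right. Paths between the terminals of $F_j$ have length $2j+2$ or $2j+3$. Hence a cycle of $F_j$ that lies in neither copy of $F_{j-1}$ has one of three lengths. Now join $h\geq 2$ copies of $F_h$ in a ring, by an edge from each right terminal to the next left terminal. The cycles around the ring have lengths from $h(2h+3)$ to $h(2h+4)$. So $|\cC(G)|\leq 4h+3$ and $c(G)\geq 2h^2+4h$, which proves Theorem~\ref{two}.

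Our proof of Theorem~\ref{main} has some resemblance to the method of Sudakov and Verstra\"ete~\cite{SV} for cycles of length $\ell$ mod $k$, which has its roots in~\cite{BS,Verstraete}. They find one long cycle, place it in a $\theta$-graph to obtain paths of many lengths, and close these paths at a fixed cost in another part of the graph. Their $\theta$-graph is a cycle with a chord between two levels of a breadth first search tree, and finding it requires large average degree. Ours is built from a chain of paths, and we use layers obtained from connectivity. This yields many lengths only after adding and subtracting a bounded number of cycles. The Pl\"unnecke--Ruzsa inequality and an induction then turn such signed sums into lengths of single cycles. The idea of splitting a cycle into independent parts and adding their sets of lengths is used in~\cite{BGS}.

\subsection{Quantitative results}

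By Theorem~\ref{main}, the least number of cycle lengths in a $3$-connected cubic graph on $n$ vertices has the same order as the least circumference of such a graph. The latter is $\Omega(n^{0.8})$ by a theorem of Liu, Yu and Zhang~\cite{LiuYuZhang}, and Bondy and Simonovits~\cite{BS80} constructed examples where it is $O(n^{\log_9 8})$.

\begin{corollary}
Every $3$-connected cubic graph on $n$ vertices has $\Omega(n^{0.8})$ cycle lengths, and so does every subdivision of it.
\end{corollary}

We know of no earlier bound polynomial in $n$ for these graphs. The closest result is that of Lyngsie and Merker~\cite{LM}: for fixed odd $k$, all sufficiently large $3$-connected cubic graphs have cycles of every length mod $k$.

\subsection{Remarks on graphs of large maximum degree}

For unbounded degree we do not obtain a linear bound, but the $\theta$-graph argument alone gives a polynomial one.

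\begin{theorem}\label{poly}
The cycles of a $3$-connected graph $G$ with positive edge weights have at least $(c(G)-1)^{1/7}$ different weights.
\end{theorem}

With weights, the exponent here cannot be $1$, and a power of $\Delta$ must be lost in Theorem~\ref{main}. Let $A$ be the set of integers with $t$ digits in base $7$, all from $\{0,1,3\}$ (leading zeros allowed). Then $|A+A|\leq 6^t$, while $A-A$ consists of $7^t$ consecutive integers. Take a wheel whose rim has unit weights and runs through $A-A$ in order. For each rim vertex $x$ fix a representation $x=a-b$ with $a,b\in A$, and give its spoke weight $a+b+1$. The two cycles through the spokes at $x=a-b$ and $x'=a'-b'>x$ have weights $2(a'+b)+2$ and $2(a+b')+2+7^t$. So there are at most $2\cdot 6^t+1$ cycle weights. Sets with few sums and many differences were used in a similar way in~\cite{DKMMZ}.

\section{Preliminaries}

From now on graphs carry positive edge weights, and $w(F)$ is the total weight of a subgraph $F$. The length $\ell(F)$ of a path or cycle is still its number of edges. Let $S(G,e)$ be the set of weights of the cycles of $G$ through the edge $e$. An {\em $F$-path} is a path with distinct ends in $F$ and no other vertex or edge in $F$. We write $f\gtrsim g$ if $f\geq\Delta^{-O(1)}g$, where $\Delta\geq 3$ bounds the maximum degree.

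\bigskip

\noindent
{\bf Sumsets:} \quad For a finite nonempty set $D$ of reals, let $jD$ be the sum of $j$ copies of $D$, and put $\|D\|=|6D-6D|$. Clearly
\begin{equation}\label{shift}
D\subseteq D'+E \quad\mbox{implies}\quad \|D\|\leq |E|^{12}\|D'\|.
\end{equation}
Since $|A+B|\geq |A|+|B|-1$ for nonempty sets of reals, we also have
\begin{equation}\label{add}
\|D_1+\dots+D_r\|\geq 1+\sum_{i=1}^r(\|D_i\|-1).
\end{equation}
The Pl\"unnecke--Ruzsa inequality (see~\cite{Petridis}) states that if $|Z+D|\leq K|Z|$, then $|iD-jD|\leq K^{i+j}|Z|$. Thus for every finite nonempty set $Z$,
\begin{equation}\label{PR}
|Z+D|^{12}\geq |Z|^{11}\|D\|.
\end{equation}

\bigskip

\noindent
{\bf Fans and linked sets:} \quad A {\em fan} from $x$ to three other vertices cons ists of three paths from $x$, one to each of them, which share only $x$. We use the following form of Menger's theorem, due to Perfect~\cite{Perfect}.

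\begin{lemma}\label{fan}
Let $T$ be a path that meets a set $X$ exactly in its ends $p,q$, and let $x$ be an inner vertex of $T$. Unless two vertices of $T-x$ meet all paths from $x$ to $X$, there is a fan from $x$ to $p$, $q$ and some $y\in X$ with no other vertex in $X$.
\end{lemma}

\noindent
In a $3$-connected graph the fan exists whenever $|X|\geq 3$. Call a set $M$ {\em linked} in $H$ if deleting at most two vertices of $H$ never separates two remaining vertices of $M$.

\begin{lemma}\label{reduce}
Let $M$ be linked in $H$, with $|M|\geq 4$. Let $F\subseteq H$ be $2$-connected. Suppose that $M$ contains all vertices of degree more than two in $F$, and at least three vertices of every cycle of $F$. Then $H$ has a subgraph containing $F$ which is a subdivision of a $3$-connected graph $G'$ with $M\subseteq V(G')$.
\end{lemma}

\noindent
{\bf Proof.}\, Suppose a set of at most two vertices disconnects $H$. Some resulting component $X$ misses $M$; delete it. If $X$ had two neighbors $a,b$, let the new graph have exactly one edge $ab$, which stands either for an old edge $ab$ or for a path through $X$. By assumption, $F$ contains at most one such edge or path and meets $X$ in no other way. If $F$ contains one, choose that one. The hypotheses persist, so we can repeat this until the graph is $3$-connected. \hfill $\Box$

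\medskip

We give each edge of $G'$ the weight of the path that it stands for. Note that the maximum degree does not increase.

\bigskip

\noindent
{\bf Theta graphs:} \quad Here a {\em $\theta$-graph} consists of three internally disjoint $u$--$v$ paths $T_1,T_2,T_3$, called {\em tracks}. A {\em system of rungs} is a sequence of internally disjoint paths $B_1,\dots,B_t$ with the following properties. Each joins inner vertices of two different tracks and is otherwise disjoint from the tracks. Along each track, from $u$ to $v$, their ends occur in order of index. Finally, they can be divided into two families of pairwise disjoint paths. A {\em route} is a $u$--$v$ path that runs along tracks towards $v$ and changes track only by crossing rungs. Parallel edges are allowed in the next three lemmas.

\begin{lemma}\label{tracks}
Suppose $G$ has three internally disjoint $u$--$v$ paths, and $C$ is a cycle formed by two $u$--$v$ paths $Q$ and $R$. Then $G$ contains a $\theta$-graph with a system of rungs for which $Q$ and $R$ are routes. If $Q$ starts along $T_1$, there are cycles $C_2,C_3$ through $u$ and $v$ such that
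\begin{equation}\label{identity}
2w(Q)=2w(C_2)+2w(C_3)-\sum_{i<j}w(T_i\cup T_j).
\end{equation}
The cycle $C_i$ contains the first edges of the two tracks other than $T_i$, and it avoids the second vertex of $T_i$ unless that vertex is on $Q$.
\end{lemma}

\noindent
{\bf Proof.}\, The first part is the augmenting path argument, in a form close to the vines of~\cite{BL}. Write $a\prec b$ if $a$ comes strictly before $b$ on $Q$ or on $R$. A {\em chain} is a sequence of $C$-paths $J_0,\dots,J_t$, with $J_i$ running from $a_i$ to $b_{i+1}$, such that $a_0=u$ and $a_i\prec b_i$ for $1\leq i\leq t$. Suppose no chain ends at $v$. On each of $Q$ and $R$, take the last vertex at which a chain ends, or the first edge if there is none. Every $u$--$v$ path uses one of these two objects, a contradiction.

Take a chain ending at $v$ with $t$ least. Then $a_i\neq u$ and $b_i\neq v$ for $1\leq i\leq t$. Also $a_j\not\prec b_i$ for $i<j$, or we could omit $J_i,\dots,J_{j-1}$. So the subpaths $B_i$ from $a_i$ to $b_i$ lie in order along $Q$ and along $R$, and consecutive ones share at most an end. If $J_i$ and $J_j$ with $i<j$ shared an inner vertex, a single $C$-path from $a_i$ to $b_{j+1}$ would replace $J_i,\dots,J_j$. Hence the $J_i$ are internally disjoint.

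Start three tracks from $u$, along $Q$, $R$ and $J_0$. For $i=1,\dots,t$ in turn, the track running along $C$ towards $a_i$ turns into $J_i$ there, and the track arriving by $J_{i-1}$ continues along $C$ from $b_i$. This gives the $\theta$-graph, with rungs $B_i$.

For the second part, keep only the rungs on $Q$. If two of them share an end, replace that vertex temporarily by an edge of weight zero, lying both on its track and on $Q$. Let $A_i$ be the route that starts along $T_i$ and crosses every rung it meets, so that $A_1=Q$. Every track edge lies on exactly one $A_i$, and every rung lies on $Q$ and on exactly one of $A_2,A_3$.

Let $C_i$ consist of the rungs of $A_i$ and the track edges outside $A_i$. This is a union of two internally disjoint $u$--$v$ paths. Indeed, they start on the other two tracks, and whenever $A_i$ crosses a rung to the track of one of them, that one crosses the same rung in the opposite direction. The temporary edges lie on both $C_2$ and $C_3$, so contracting them leaves cycles. Counting edges gives $w(C_2)+w(C_3)=w(Q)+\sum_i w(T_i)$, which is (\ref{identity}). The last assertion follows from the definition of $C_i$. \hfill $\Box$

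\medskip

Theorem~\ref{poly} follows at once. Let $S$ be the set of all cycle weights, fix $u$ on a longest cycle, and let $v$ move around that cycle. Then (\ref{identity}) gives $c(G)-1$ distinct elements of $4S-3S$, a set of size at most $|S|^7$.

\begin{lemma}\label{tripod}
Let $T$ be a $p$--$q$ path in a graph $N$, let $z\notin T$, and let $x$ be an inner vertex of $T$ with a fan to $p,q,z$. For distinct $a,b\in\{p,q,z\}$, let $D_{ab}$ be the set of weights of the $a$--$b$ paths in $N$ that avoid the third of these vertices. Then
\[ 2w(T[p,x])\in (2D_{pq}-D_{pq})+(2D_{pz}-D_{pz})-D_{qz}.\]
\end{lemma}

\noindent
{\bf Proof.}\, Join a new vertex $u$ to $p,q,z$ by edges of weight zero. Apply Lemma~\ref{tracks}, whose proof does not use positivity, to the cycle formed by $T$ and $u$, with $v=x$. \hfill $\Box$

\begin{lemma}\label{rungs}
Suppose $G$ stays connected after deleting any two vertices other than $u,v$, and contains a $\theta$-graph between $u$ and $v$ with rungs of total length $m$. Let $D$ be the set of weights of the $u$--$v$ paths that form a cycle with one of the tracks. Then $\|D\|\geq m/6$.
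\end{lemma}

\noindent
{\bf Proof.}\, After relabeling, there are pairwise disjoint rungs $B_1,\dots,B_t$, all between $T_1$ and $T_2$, of total length at least $m/6$. Let $F$ be their union with the tracks, and put $\sigma_j=w(B_1)+\dots+w(B_j)$. The two routes on $T_1$ and $T_2$ that cross exactly $B_1,\dots,B_j$ have total weight $w(T_1)+w(T_2)+2\sigma_j$. So $2\sigma_j\in 2D-2D$.

Let $B_j$ have ends $p\in T_1$ and $q\in T_2$, and let $x$ be an inner vertex of $B_j$. By Lemma~\ref{fan}, there is a fan from $x$ to $p$, $q$ and some $z\in F-B_j$ with no other vertex in $F-B_j$. We apply Lemma~\ref{tripod} to the union of $B_j$ and this fan.

Exchanging $u$ and $v$ if necessary, we can reach $z$ from $u$ by a path of some weight $s\geq 0$ that avoids $B_j\cup T_1[p,v]\cup T_2[q,v]$. This path runs either along $T_3$, or along $T_1$ or $T_2$ and then possibly part of a rung. Put $a=w(T_1[p,v])$ and $b=w(T_2[q,v])$. Completing paths to $u$ and $v$ gives
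\[ D_{pz}\subseteq D-s-a,\qquad D_{qz}\subseteq D-s-b,\qquad D_{pq}\subseteq D-w(T_1)+a-b.\]
The terms $s,a,b$ cancel in Lemma~\ref{tripod}, so $2w(B_j[p,x])\in 4D-3D-w(T_1)\subseteq 4D-4D$. Hence $6D-6D$ contains all the numbers $2\sigma_j$ and $2\sigma_{j-1}+2w(B_j[p,x])$. They are distinct, and there is one for each edge of the chosen rungs. \hfill $\Box$

\bigskip

\noindent
{\bf Signed sums of cycle weights:} \quad Next we treat the case where the tracks, rather than the rungs, are long.

\begin{lemma}\label{layers}
Let $e=uv$ be an edge of a $3$-connected graph $G$, and let $Q,R$ be internally disjoint $u$--$v$ paths in $G-e$. If $D$ is the set of weights of the $u$--$v$ paths in $G-e$, then $\|D\|\gtrsim \ell(Q)$.
\end{lemma}

\noindent
{\bf Proof.}\, Let $C=Q\cup R$. A {\em bridge} is a chord of $C$ other than $e$, or a component of $G-V(C)$ with its incident edges. Its {\em feet} are its vertices on $C$. A {\em cut} is a pair $(q,r)$ of inner vertices of $Q$ and $R$ such that no bridge has one foot strictly before the pair and another strictly after it.

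Take a maximal sequence of distinct cuts, nondecreasing in both coordinates, and add $(u,u)$ at the start and $(v,v)$ at the end. Two consecutive pairs are the {\em left} and {\em right boundary} of a {\em layer}. The layer contains the parts of $Q$ and $R$ between them. Each bridge is assigned to the first layer containing all its feet, which exists by the definition of a cut. Let $L_1,\dots,L_s$ be the layers that contain an edge of $Q$, and let $L_j$ meet $Q$ in the path $Q[q_{j-1},q_j]$, of length $m_j$. Let $D_j$ be the set of weights of the paths in $L_j$ from its left to its right boundary. We first show that
\begin{equation}\label{layer}
\|D_j\|=\Omega(m_j).
\end{equation}

We may assume $m_j$ is large. It suffices to find in $L_j$ a configuration $N,T,p,q,z$ as in Lemma~\ref{tripod}, with $\Omega(m_j)$ choices of $x$, such that each $D_{ab}$ lies in a translate of $D_j$. For then the distinct numbers $2w(T[p,x])$ lie in one translate of $4D_j-3D_j$.

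If $L_j$ meets $R$ in a single vertex $z$, take $N=L_j$ and $T=Q\cap L_j$. The fans exist by $3$-connectivity, and $z$ is on both boundaries, so we are done.

Otherwise, identify the left boundary of $L_j$ to a vertex $u'$ and the right boundary to $v'$. There are three internally disjoint $u'$--$v'$ paths. If not, an inner vertex $q$ of $Q\cap L_j$ would separate $u'$ from $v'$ together with either an inner vertex $r$ of $R\cap L_j$ or the only edge of $R\cap L_j$. In the second case let $r\notin\{u,v\}$ be an end of that edge. Then $(q,r)$ would be a cut that could be added to our sequence.

Apply Lemma~\ref{tracks} to $Q\cap L_j$ and $R\cap L_j$. If the rungs have total length at least $m_j/2$, then Lemma~\ref{rungs} gives (\ref{layer}). So assume that a track, say $T_1$, has length at least $m_j/6$. View the tracks as paths of $L_j$. Let $p,q$ be the left and right ends of $T_1$, and let $\partial$ be the set of boundary vertices. By Lemma~\ref{fan}, applied with $X=\partial\cup V(T_2\cup T_3)$, each inner vertex $x$ of $T_1$ has a fan in $L_j$ to $p$, $q$ and some $y\in X$. By symmetry between $T_2$ and $T_3$, there is a set $M$ of at least a quarter of these $x$ such that either $y$ is one fixed vertex $z\in\partial$, or $y$ is always an inner vertex of $T_2$.

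We claim there are a vertex $z$ and a subgraph $N\supseteq T_1$ of $L_j$, meeting $\partial\cup T_3$ exactly in $p,q,z$, in which every $x\in M$ has a fan to $p,q,z$. This is clear if $y\in\partial$ is fixed. If $T_2$ has an end $z\notin\{p,q\}$, extend the fans along $T_2$ to $z$.

Suppose finally that $T_2$ has ends $p,q$, and let $N_0$ be the union of $T_1$, $T_2$ and the fans. Then $N_0-p-q$ is connected. The set $(\partial\cup V(T_3))\setminus\{p,q\}$ is nonempty because $T_3\neq e$. Form $N$ by adding a shortest path in $G-p-q$ from $N_0-p-q$ to this set, and call its last vertex $z$. Two vertices separating $x$ from $\{p,q,z\}$ in $N$ must lie on $T_1$. After their deletion, $x$ still reaches the interior of $T_2$ by its fan, so they must be $p$ and $q$. But then $x$ reaches $z$. The claim now follows from Menger's theorem.

If $z$ is an inner vertex of $T_3$, continue each $p$--$z$ path along $T_3$ to the right, and each $q$--$z$ path along $T_3$ to the left. If $z$ is on the boundary, say the left one, then the $z$--$q$ paths already cross the layer, and each $p$--$z$ path can be continued by $T_3$, which starts at $p$ or $z$. So each $D_{ab}$ lies in a translate of $D_j$, proving (\ref{layer}).

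It remains to combine the layers. Let $0<j<s$. Since $G-q_{j-1}-q_{j+1}$ is connected, some $C$-path $B_j$ joins an inner vertex of $Q[q_{j-1},q_{j+1}]$ to a vertex of $C$ outside this path. By the definition of a cut, that vertex is on $R$, and $B_j$ lies in the layers from $L_j$ to $L_{j+1}$. Let $B_j$ be the trivial path $u$ for $j\leq 0$, and $v$ for $j\geq s$. Let $N_j$ be the union of all layers from $L_{j-2}$ to $L_{j+3}$, truncating the indices at $1$ and $s$. Let $D_j^*$ be the set of weights of the paths in $N_j$ between the ends of $Q\cap N_j$.

Using $Q$, $R$, $B_{j-2}$ and $B_{j+2}$, any path counted by $D_j$ extends to one counted by $D_j^*$, at a cost depending only on its ends. So $\|D_j^*\|=\Omega(m_j)$ by (\ref{shift}) and (\ref{layer}). Also $|D_j^*|\geq 2$ for $j<s$. To see this, let $P_{a,b}$ be the path that leaves $Q\cap N_j$ by $B_a$, follows $R$ and returns by $B_b$. Then
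\[ w(P_{j-2,j})+w(P_{j,j+2})-w(P_{j-2,j+2})-w(Q\cap N_j)=2w(B_j)>0.\]

The nontrivial paths among $B_j,B_{j+2},B_{j+4},\dots$ are edge-disjoint, so at most $\Delta$ of them end at one vertex of $R$. It follows that $N_j$ and $N_{j'}$ are disjoint for $j'\geq j+6\Delta$. Choose a residue class of indices mod $6\Delta$ for which $\sum m_j\geq \ell(Q)/(6\Delta)$. Then $D$ contains a translate of the sum of the corresponding sets $D_j^*$, and (\ref{add}) gives $\|D\|\geq\frac12\sum\|D_j^*\|\gtrsim\ell(Q)$. \hfill $\Box$

\begin{lemma}\label{weak}
Let $G$ be $3$-connected. Let $D$ be either $S(G,e)$ for an edge $e=uv$, or the set of weights of the cycles through two given vertices $u,v$. Then $\|D\|\gtrsim c(G)$.
\end{lemma}

\noindent
{\bf Proof.}\, Some cycle $C$ of the given kind has length $m\geq c(G)/4$. Indeed, if $e$ is not on a longest cycle, it lies on a path joining two vertices of that cycle, and we keep the longer arc. A vertex $u$ is included in the same way. To include $v$ as well, take a fan from $v$ to the cycle, and discard the shorter of two arcs that do not have $u$ as an inner vertex.

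Apply Lemma~\ref{tracks} to $C$, and let $D_0$ be the set of weights of the $u$--$v$ paths that form a cycle with one of the tracks. Every $u$--$v$ path other than $e$ forms a cycle with $e$, so in both cases $D_0\subseteq D+E$ with $|E|\leq 3$. By (\ref{shift}) it suffices to bound $\|D_0\|$, and by Lemma~\ref{rungs} we may assume that a track, say $T_1$, has length at least $m/6$. We may also assume $m$ is large.

By Lemma~\ref{fan} and symmetry, at least half of the inner vertices $x$ of $T_1$ have a fan to $u$, $v$ and an inner vertex $y(x)$ of $T_2$ that otherwise avoids $T_2\cup T_3$. Let $M$ consist of these $x$, one of the vertices $y(x)$, and $u,v$. Delete all edges outside $T_3$ that meet its interior.

In the resulting graph, each vertex of $M\setminus\{u\}$ has three internally disjoint paths to $u$, and similarly for $v$. If both $u$ and $v$ are deleted, the rest of $M$ is connected through $T_2$. So $M$ is linked. Lemma~\ref{reduce}, applied to the $\theta$-graph, gives a $3$-connected graph in which $T_3$ is a single edge and $T_1$ has length $\Omega(m)$. Lemma~\ref{layers} now gives $\|D_0\|\gtrsim m$. \hfill $\Box$

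\section{Proof of Theorem \ref{main}}

We find two parts of $G$ in which a cycle can be varied independently. Lemma~\ref{weak} is applied to one and induction to the other.

\begin{lemma}\label{split}
There is $\delta=\Delta^{-O(1)}<1$ with the following property. Let $e$ be an edge of a $3$-connected graph $G$ with maximum degree at most $\Delta$ and $c(G)\geq 1/\delta$. Then
\[ S(G,e)\supseteq S(G',e')+D,\]
where $\|D\|\geq\delta c(G)$, and $e'$ is an edge of a weighted $3$-connected graph $G'$ with fewer vertices than $G$, maximum degree at most $\Delta$ and $c(G')\geq \delta c(G)$.
\end{lemma}

\noindent
{\bf Proof.}\, Let $C$ be a cycle through $e$ of length $m\geq c(G)/2$, and let $P=C-e$. By the choice of $\delta$, we may assume that $m$ exceeds any fixed power of $\Delta$.

A {\em piece} for a cycle $C'$ through $e$ is a subgraph $H$ of $G-e$ that meets $C'$ in a path, such that some $\gtrsim m$ vertices of this path are linked in $C'\cup H$. Lemma~\ref{reduce} turns $C'\cup H$ into a $3$-connected graph $G'$ with $V(G')\subseteq V(H)$ and $c(G')\gtrsim m$. Let $e'$ be the edge of $G'$ whose path contains $e$. Then every weight in $S(G',e')$ is obtained from $C'$ by replacing $C'\cap H$ with a path in $H$. In view of Lemma~\ref{weak}, {\em we are done if some cycle through $e$ has two disjoint pieces}.

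Put $r=88$. A {\em ladder} consists of disjoint subgraphs $H_1,\dots,H_r$ of the following kind. Each $H_j$ is the union of two subpaths $X_j,Y_j$ of $P$ and fans from $\gtrsim m$ vertices of $X_j$. Each fan goes to the two ends of $X_j$ and to a vertex of $Y_j$, which is its only vertex in $C-X_j$. Along $P$, in one of its directions, we see $X_1,\dots,X_r$, followed by either $Y_1,\dots,Y_r$ or $Y_r,\dots,Y_1$. We first find two disjoint pieces or a ladder, and then deal with ladders.

\medskip

\noindent
{\bf Step 1: disjoint families of fans.} This step adapts the splitting into section pairs in~\cite{BGS}. Let $K=150\Delta r^2$, and split $P$ into $K$ subpaths $I$ with at most $2m/K$ vertices each. Grow a breadth first search forest from $V(C)$, and let $V_I$ be the set of vertices whose root is in $I$. By Lemma~\ref{fan}, each inner vertex $x$ of $I$ has a fan to the ends of $I$ and a vertex $y(x)\notin V_I$, with all other vertices in $V_I$. There are at least $3m/4$ such $x$ in all.

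The {\em load} of a set is the number of $x$ for which it contains $y(x)$. A single vertex has neighbors in at most $\Delta$ sets $V_I$, so its load is at most $2\Delta m/K$. The path $I$ and the forest form a spanning tree of $V_I$. Root this tree, and repeatedly cut off a minimal rooted subtree of load at least $m/K$. Doing this for all $I$, and including the remainders, partitions $V(G)$ into at most $2K$ subtrees $Y$, each of load at most $3\Delta m/K$.

Call $(I,Y)$ {\em heavy} if $y(x)\in Y$ for at least $m/(4K^2)$ vertices $x\in I$. Heavy pairs account for at least $m/4$ vertices $x$. The pairs sharing a member with a given pair account for at most $4\Delta m/K$. So there are at least $K/(16\Delta)$ heavy pairs with no common members. In each of them, $Y$ lies in just one of the sets $V_{I^*}$, and $I^*\neq I$. The underlying graph of a loopless digraph of maximum outdegree one is $3$-colorable. Hence we can keep more than $2r^2$ heavy pairs for which all the sets $V_I$ and $Y$ are disjoint.

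\medskip

\noindent
{\bf Step 2: two pieces or a ladder.} Fix one of these pairs. Let $M=\{x\in I:y(x)\in Y\}$, let $I'=Y\cap P$, which is a path or empty, and let $H=C\cup G[V_I\cup Y]$. Call a subpath $J$ of $P$ {\em closed} if every $C$-path in $H$ that starts at an inner vertex of $J$ ends in $J$. Intersections of closed paths are closed.

We claim that all closed paths with an inner vertex in $M$ contain a common vertex $z$. Let $J$ be such a path, with inner vertex $x\in M$, and consider the fan from $x$. For each end of $J$ that lies in $I$, the corresponding end of $I$ is not an inner vertex of $J$, so the path of the fan going to it contains an end of $J$. This accounts for all ends of $J$ in $I$. Hence the path to $y(x)$ avoids the ends of $J$, except possibly at $y(x)$ itself. If $I'$ is nonempty, continuing this path in $Y$ shows that $J$ meets $I'$, so $J$ contains the end of $I'$ nearest to $I$. If $I'$ is empty, the component of $H-V(C)$ containing $Y$ is adjacent to an inner vertex of $J$, so all its neighbors on $C$ are in $J$. This proves the claim.

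We may assume that at least $(|M|-1)/2$ vertices of $M$ come before $z$ on $P$. Divide them into $3r(\Delta+2)$ consecutive groups, each of size $\gtrsim m$. Suppose no group is linked in $H$. Two vertices separating members of the $i$th group are the ends of a closed path $P[a_i,b_i]$. This path contains $z$, so $a_i$ lies between two members of the group. Taking intersections, we may assume these closed paths are nested.

For $i=1,4,7,\dots$ put $X^i=P[a_i,a_{i+2}]$ and $Y^i=P[b_{i+2},b_i]$. A $C$-path in $H$ from an inner vertex of $X^i$ must end in $X^i\cup Y^i$. No closed subpath of $X^i$ has an inner vertex in $M$, as $z\notin X^i$. So Lemma~\ref{fan}, applied in $H$ with the set of all vertices of $C$ outside the interior of $X^i$, gives each member of group $i+1$ a fan to the ends of $X^i$ and a vertex of $Y^i$. Fans belonging to different $i$ are disjoint outside $C$. In particular, at most $\Delta$ of the paths $Y^i$ can equal the same single vertex. Keeping every $(\Delta+2)$nd value of $i$ therefore makes the $Y^i$ disjoint, and gives a ladder.

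We may thus assume that each of our heavy pairs has a linked group. Its {\em span} is the shortest subpath of $P$ containing $I\cup I'$. The span and $(G-e)[V_I\cup Y]$ together form a piece for $C$. If two spans are disjoint, we have two disjoint pieces. Otherwise all spans have a common vertex, and for all but at most one pair, $I$ and $I'$ lie on opposite sides of it. At least $r^2$ pairs have $I$ on the same side. By the Erd\H{o}s--Szekeres theorem, for $r$ of them the paths $I'$ occur in the same order as the paths $I$, or in the reverse order. Extending the fans within $Y$ to $I'$ gives a ladder.

\medskip

\noindent
{\bf Step 3: ladders with a shortcut.} Given a ladder, extend the paths $X_j,Y_j$, and the fans with them, so that these paths partition $V(P)$. Each $H_j$ is connected and contains a $C$-path $B_j$ from $X_j$ to $Y_j$.

Suppose that for six consecutive indices $j$, some cycle $C'$ through $e$ contains the part of $P$ formed by the $X_j$, and no other vertex of these $H_j$. Then $C'$ has two disjoint pieces. Indeed, for three such indices $j-1,j,j+1$, take $H_{j-1}\cup H_j\cup H_{j+1}$ with the edges of $P$ joining consecutive $X$'s and consecutive $Y$'s. Using $B_{j-1}$ and $B_{j+1}$, each fan of $H_j$ extends to a fan to the path $Y_{j-1}Y_jY_{j+1}$, which is disjoint from $C'$. Two vertices separating vertices of $C'$ must both lie on $C'$. So the centers of these fans are linked.

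If $P=X_1\cdots X_rY_1\cdots Y_r$, then shortcutting $P$ along $B_r$ gives such a cycle $C'$. So let $P=X_1\cdots X_rY_r\cdots Y_1$. Partition $V(G)$ into connected sets $W_j\supseteq V(H_j)$. Suppose an edge joins $W_i$ to $W_j$ with $j\geq i+9$. Extend it within $W_i\cup W_j$ to a $C$-path from $W_i$ to $W_j$, and shortcut $P$ along this path. If the path starts in $Y_i$, we obtain the required cycle $C'$. If it starts in $X_i$, the new cycle runs along $Y_{j-1}\cdots Y_{i+1}$ and avoids $X_{i+1}\cdots X_{j-1}$. Divert it through $B_{j-1}$, back along the $X$'s, and through $B_{i+1}$. This gives $C'$, for the indices from $i+2$ to $j-2$.

\medskip

\noindent
{\bf Step 4: ladders with no shortcut.} If there is no such edge, merge the sets in consecutive groups of eight. After renaming, $V(G)$ is partitioned into connected sets $W_1,\dots,W_{11}$, with edges only within a set or between consecutive sets. As before, $W_j$ meets $C$ in $X_j\cup Y_j$ and contains a $C$-path $B_j$ between them, and $X_j$ has $\gtrsim m$ vertices.

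Each $W_j$ is linked in the subgraph induced by the sets $W_i$ with $|i-j|\leq 2$. Indeed, two vertices separating members of $W_j$ include a vertex of $W_j$. So they miss one of $W_{j-1},W_{j-2}$ and one of $W_{j+1},W_{j+2}$, whenever these exist. A path in $G$ avoiding the two vertices can then be shortcut within those connected sets. In particular, $H=G[W_9\cup W_{10}\cup W_{11}]$ is a piece for $C$, and it supplies $G'$ and $e'$. It remains to show that the set $D^*$ of weights of the cycles through $e$ that meet $H$ exactly in $C\cap H$ satisfies $\|D^*\|\gtrsim m$.

Let $Z_0$ be the cycle in $C\cup B_1$ through $B_1$ and $e$. Let $Z_1$ be the cycle in $C\cup B_7$ through $B_7$ and $C\cap H$. There are three disjoint $Z_0$--$Z_1$ paths in $G[W_1\cup\dots\cup W_8]$. For a separating pair would have to lie on the two $Z_0$--$Z_1$ paths in $C$, and so would miss $W_8$. Some $Z_0$--$Z_1$ path in $G$ avoids the pair, and if it reaches $W_8$, it can be completed within $W_8$.

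Let $G^*$ be the union of these three paths and $G[W_2\cup\dots\cup W_6]$, with a new vertex $u$ joined to the three ends on $Z_0$ and a new vertex $v$ joined to the three ends on $Z_1$. The new edges have weight one. All three paths meet $W_4$, so $V(X_4)\cup\{u,v\}$ is linked in $G^*$. The path $X_4$ lies on a cycle of $G^*$ through $B_3$ and $B_5$. By Lemmas~\ref{reduce} and~\ref{weak}, the set $D'$ of weights of the cycles of $G^*$ through $u$ and $v$ has $\|D'\|\gtrsim m$.

The six ends have degree two in $G^*$, so each such cycle yields two disjoint $Z_0$--$Z_1$ paths. Close them with the arc of $Z_0$ containing $e$ and the arc of $Z_1$ containing $C\cap H$. This changes the weight by one of at most nine amounts, so (\ref{shift}) gives $\|D^*\|\gtrsim m$. We take $D=D^*-w(C)$. \hfill $\Box$

\bigskip

To finish the proof of Theorem~\ref{main}, we show that $|S(G,e)|\geq\delta^{12}c(G)$, by induction on the number of vertices. This is trivial if $c(G)<1/\delta$. Otherwise apply Lemma~\ref{split}. By induction $|S(G',e')|\geq\delta^{13}c(G)$, so (\ref{PR}) gives
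\[ |S(G,e)|^{12}\geq \bigl(\delta^{13}c(G)\bigr)^{11}\cdot\delta c(G)=\bigl(\delta^{12}c(G)\bigr)^{12}.\]
Taking all weights equal to one gives the statement about $\cC(G)$. \qed

\section{Concluding remarks}

$\bullet$ The wheels in the introduction need heavy spokes. In an unweighted $3$-connected graph, a long spoke has further edges attached to it, which should create further lengths. We therefore expect the following, but have not proved it.

\begin{conjecture}
Every $3$-connected graph $G$ satisfies $|\cC(G)|=\Omega(c(G))$, with an absolute implied constant.
\end{conjecture}

$\bullet$ Since Theorem~\ref{main} allows weights, it passes to subdivisions, and a graph with a cubic minor contains a subdivision of that minor. So any graph, whatever its degrees and connectivity, has $\Omega(c(H))$ cycle lengths for each of its $3$-connected cubic minors $H$.

\medskip

$\bullet$ We do not know whether Theorem~\ref{two} is tight, that is, whether every $2$-connected graph of minimum degree at least three has $\Omega(\sqrt{c(G)})$ cycle lengths.

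\medskip

$\bullet$ The method of~\cite{SV} produces consecutive even lengths, while ours only counts lengths. It would be interesting to decide whether every $3$-connected cubic graph $G$ has cycles of $\Omega(c(G))$ consecutive even lengths. This would give a sharp quantitative form of the theorem of Lyngsie and Merker~\cite{LM}.

\end{document}
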